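# Finiteness of SLE partition functions on multiply connected domains and bordered Riemann surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lawler defined SLE$_\kappa$, $\kappa\le4$, in multiply connected domains by conformal restriction, and conjectured that the resulting measure has finite total mass. The open range was $8/3<\kappa\le 4$. We prove the conjecture for every finitely connected domain and every position of the endpoints. For curves starting on the boundary, we prove it on every compact bordered Riemann surface and for any number of curves. We also show that finite connectivity is needed: for each $\kappa\in(8/3,4]$, some infinitely connected domain has infinite partition function.

## 1. Introduction

### 1.1 The problem

For $0<\kappa\le4$ put
$$b=\frac{6-\kappa}{2\kappa},\qquad \tilde b=\frac{(\kappa-2)b}{4},\qquad \mathbf c=(3\kappa-8)b,\qquad \lambda=\frac{\mathbf c}2 .$$

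Let $\Sigma$ be a compact connected Riemann surface with nonempty boundary. Fix a smooth conformal metric on it, with distance $d$, and measure derivatives in this metric. The Brownian loop measure is
$$m_\Sigma=\int_\Sigma dA(z)\int_0^\infty\frac{dt}{t}\,W^t_{z,z}.$$
Here $W^t_{z,z}$ is the bridge measure of Brownian motion killed on $\partial\Sigma$, with total mass given by the heat kernel. We write $m_\Sigma(A,B)$ for the mass of the loops that meet both $A$ and $B$.

Let $x\in\partial\Sigma$ and $y\in\Sigma\setminus\{x\}$. Put $b_y=b$ if $y\in\partial\Sigma$ (the *chordal case*) and $b_y=\tilde b$ otherwise (the *radial case*). An *arc* is a simple curve from $x$ to $y$ that avoids $\partial\Sigma$ except at its endpoints.

For a simply connected domain $U$, let $\mu_U(x,y)$ be the law of chordal or radial SLE$_\kappa$ multiplied by $Z_U(x,y)$. This number is determined by its values in the unit disc and by covariance under conformal maps $f$:
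$$Z_{\mathbb D}(u,v)=|u-v|^{-2b},\quad Z_{\mathbb D}(u,0)=1\qquad(u,v\in\partial\mathbb D),$$
$$Z_U(x,y)=|f'(x)|^b|f'(y)|^{b_y}Z_{f(U)}(f(x),f(y)).$$

A *tube* is a relatively open set $U\subset\Sigma$ containing $x$ and $y$ such that $U\setminus\partial\Sigma$ is connected and simply connected. The SLE measure $\mu_\Sigma=\mu_\Sigma(x,y)$ is the unique measure on arcs such that, for every tube $U$,
$$\mathbf 1\{\gamma\subset U\}\,\mu_\Sigma(d\gamma)=e^{-\lambda m_\Sigma(\gamma,\Sigma\setminus U)}\,\mu_U(d\gamma). \tag{1.1}$$
The same formula defines SLE in any planar domain whose boundary is analytic near the marked boundary points. The construction is due to Lawler [L1, L2] for domains, and to Kontsevich–Suhov [KS] and Dubédat [Du] for surfaces.

The *partition function* $Z_\Sigma(x,y)$ is the total mass of $\mu_\Sigma(x,y)$. Formula (1.1) yields a random curve only if this mass is finite. Lawler [L2] conjectured that it is finite for all $\kappa\le4$.

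### 1.2 Previous results

Finiteness was known in the following cases.

* For $\kappa\le 8/3$, that is $\mathbf c\le0$, it holds in planar domains (Lawler [L2]) and for one chordal curve on a bordered surface (Dubédat [Du]).
* For $\kappa\le4$ it holds in annuli (Lawler [L2]; see also Zhan [Z1, Z2]). Jahangoshahi and Lawler [JL] treat several curves in an annulus and record the general problem as open.
* Aru and Bordereau [AB] treat finitely connected planar domains with both endpoints on the boundary. They prove finiteness for $\kappa=4$, and for $8/3<\kappa\le4$ when the endpoints lie on the same boundary component. They note that they could not extend the latter construction to different components.

To our knowledge, three cases remained open: curves between different boundary components for $8/3<\kappa<4$ beyond the annulus; interior endpoints in general domains for $\mathbf c>0$; and positive genus for $\mathbf c>0$.

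### 1.3 Results

From now on $8/3\le\kappa\le4$, so that $\lambda\ge0$. Put
$$g(x,y)=\begin{cases}d(x,y)^{-2b},&y\in\partial\Sigma,\\ d(x,y)^{-b}\,d(y,\partial\Sigma)^{-\tilde b},&y\notin\partial\Sigma.\end{cases}$$

For distinct points $x_1,\dots,x_N\in\partial\Sigma$ and $y_1,\dots,y_N\in\Sigma$, the multiple SLE measure [KL, L2, Z1] is
$$\mathbf 1\{\gamma_1,\dots,\gamma_N\text{ disjoint}\}\exp\Big(\lambda\sum_{j=2}^N m_\Sigma(\gamma_j,\gamma_1\cup\dots\cup\gamma_{j-1})\Big)\prod_{j=1}^N\mu_\Sigma(x_j,y_j)(d\gamma_j). \tag{1.2}$$

**Theorem 1.** Let $\Sigma$ be a compact bordered Riemann surface of any genus. There is $C<\infty$, depending only on $\kappa$, $\Sigma$ and the metric, with the following properties.

(a) For all $x\in\partial\Sigma$ and $y\in\Sigma\setminus\{x\}$, we have $0<Z_\Sigma(x,y)\le C\,g(x,y)$.

(b) For every $N$, the measure (1.2) has mass at most $C^N\prod_j g(x_j,y_j)$.

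For two interior points $x,y$ of a domain $D\subset\widehat{\mathbb C}$, Lawler's measure is, up to a positive normalizing factor,
$$\mathbf 1\{\gamma\subset D\}\,e^{\lambda\Lambda^*(\gamma,\widehat{\mathbb C}\setminus D)}\,\nu(d\gamma). \tag{1.3}$$
Here $\nu$ is the law of whole-plane SLE$_\kappa$ from $x$ to $y$, and $\Lambda^*$ is the normalized loop measure recalled in Section 6. If $\nu$ is instead Zhan's SLE loop measure rooted at $x$, then (1.3) is his rooted loop measure in $D$ [Z3].

**Theorem 2.** Let $D$ be bounded by finitely many disjoint analytic Jordan curves. The SLE measure between two interior points of $D$ is finite. The SLE loop measure in $D$ rooted at $x\in D$ gives finite mass to the loops that leave any fixed neighbourhood of $x$.

By conformal covariance, these theorems and Lawler's result for $\kappa\le8/3$ prove the conjecture for all finitely connected domains. As shown in [L2], it follows that the normalized measures are conformally invariant and have the domain Markov property.

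For $\kappa\le8/3$, every subdomain of the disc has finite partition function. This fails for every larger $\kappa$.

**Theorem 3.** Let $8/3<\kappa\le4$. There is a union $K$ of disjoint closed discs in $\mathbb D$, accumulating only at the point $i$, such that $Z_{\mathbb D\setminus K}(-1,1)=\infty$.

### 1.4 Method

We start from the idea of Zhan's paper on restriction in the annulus [Z1]. He lifts the curve to a covering space, splits the measure according to the endpoint of the lift, and studies each part with a restriction martingale built from Brownian loops. Lawler [L2] views the lifted annulus curve as SLE in a domain that shrinks as the other lifts grow, and sorts loops by the time they are first hit. We use both ideas. Dubédat [Du] also uses the universal cover, for $\mathbf c\le0$.

The annulus arguments rely on the annulus Loewner equation. We replace it by an inequality for SLE among arbitrary growing obstacles (Section 3). This bounds the mass of each homotopy class by the partition function of a covering disc (Section 4).

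The sum of these bounds over all classes is a Poincaré-type series with exponent $b$, and it can diverge. However, only classes that contain a simple arc carry mass. The number of these grows polynomially, by an argument of Birman and Series [BS], while the bounds decay exponentially (Section 5).

## 2. Standard facts

We use the Koebe theorems, the series law for extremal length, and the following results.

**(F1) Loop measure** [LW, Du]. As a measure on unrooted loops modulo time change, $m_\Sigma$ is conformally invariant. Its restriction to the loops in a subdomain is the loop measure of that subdomain. If $d(A,B)>0$, then $m_\Sigma(A,B)<\infty$. Almost every loop avoids a given point.

**(F2) Restriction** ([LSW, LW] for chordal SLE, [JL] for radial SLE). If $U'\subset U$ are simply connected and agree near $x$ and $y$, then
$$\mu_{U'}(d\gamma)=\mathbf 1\{\gamma\subset U'\}\,e^{\lambda m_U(\gamma,U\setminus U')}\mu_U(d\gamma). \tag{2.1}$$
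Comparing both sides on tubes with (1.1) extends (2.1) to domains that are not simply connected.

**(F3) Decomposition along a curve** [LW]. Let $\eta$ be a simple curve growing into $\mathbb D$ from the boundary. The restriction of $m_{\mathbb D}$ to the loops that meet $\eta$ is an integral over $t$ of the Brownian bubble measures in $\mathbb D\setminus\eta[0,t]$ rooted at $\eta(t)$. Such a bubble meets $\eta[0,t]$ only at its root, and almost every bubble avoids any other given point.

**(F4) Harmonic measure** [GM, Theorem IV.5.2]. Let $I$ be an arc of $\partial\mathbb D$, and let $\sigma$ be an arc joining $0$ to $\partial \mathbb D$. If $L$ is the extremal distance from $\sigma$ to $I$ in $\mathbb D\setminus\sigma$, then the harmonic measure of $I$ from $0$ is at most $\frac8\pi e^{-\pi L}$.

**(F5) One-point estimate** [Be]. Chordal SLE$_\kappa$ in $\mathbb D$ meets the disc $B(z,\varepsilon)$ with probability $O(\varepsilon^{1-\kappa/8})$, uniformly for $z$ in compact subsets of $\mathbb D$.

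## 3. SLE among growing obstacles

**Lemma 4.** If $U'\subset U$ are simply connected and agree near $x$ and $y$, then $Z_{U'}(x,y)\le Z_U(x,y)$.

*Proof.* In the chordal case $Z_U$ is the $b$-th power of the boundary Poisson kernel, which increases with the domain.

In the radial case take $(U,x,y)=(\mathbb D,1,0)$. Let $f:\mathbb D\to U'$ be conformal with $f(0)=0$ and $f(1)=1$. The growth theorem for the univalent function $f/(1-f)^2$ gives
$$\frac{|f(r)|}{|1-f(r)|^2}\le|f'(0)|\frac r{(1-r)^2},\qquad 0<r<1.$$
Letting $r\uparrow1$ gives the classical inequality $|f'(1)|^{-2}\le|f'(0)|$. We also have $|f'(0)|\le1$, and $\tilde b\le b/2$ because $\kappa\le4$. Hence
$$Z_{U'}(1,0)=|f'(1)|^{-b}|f'(0)|^{-\tilde b}\le|f'(0)|^{b/2-\tilde b}\le1.\qquad\square$$

Let $\eta$ be chordal or radial SLE$_\kappa$ in $\mathbb D$ with target $\hat y$. Parametrize it by capacity on $[0,\infty)$, and let $(\mathcal F_t)$ be its filtration. For a loop $\ell$ in $\mathbb D$ put
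$$\tau(\ell)=\inf\{t:\eta(t)\in\ell\}\in(0,\infty].$$

**Lemma 5.** Let $(F_i)$ be a countable family of deterministic continua in $\overline{\mathbb D}\setminus\{\hat y\}$, each meeting $\partial\mathbb D$. Let $(\beta_i)$ be a countable family of continuous adapted paths $[0,\infty)\to\overline{\mathbb D}\setminus\{\hat y\}$, each starting on $\partial\mathbb D$. Define
$$K_t=\bigcup_iF_i\cup\bigcup_i\beta_i[0,t],\qquad G=\{\eta\cap K_t=\emptyset\text{ for all }t\},$$
$$\mathcal B=\{\ell:\tau(\ell)<\infty,\ \ell\cap K_{\tau(\ell)}\ne\emptyset\}.$$
Then
$$\mathbb E\big[\mathbf 1_G\,e^{\lambda m_{\mathbb D}(\mathcal B)}\big]\le1 .$$

*Proof.* By monotone convergence we may assume that both families are finite. Then each $K_t$ is compact and $K_t\cup\partial\mathbb D$ is connected.

*Step 1: a frozen obstacle.* Let $D_s=\mathbb D\setminus\eta[0,s]$. For $t\le s$ put
$$q(s,t)=\mathbb E\big[\mathbf 1\{\eta\cap K_t=\emptyset\}\,e^{\lambda m_{D_s}(\eta[s,\infty),K_t)}\,\big|\,\mathcal F_s\big].$$
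This vanishes if $K_t$ meets $\eta[0,s]$ or separates $\eta(s)$ from $\hat y$ in $D_s$.

Otherwise, let $D_{s,t}$ be the component of $D_s\setminus K_t$ that agrees with $D_s$ near $\eta(s)$ and $\hat y$. It is simply connected, because the complement of $D_s\setminus K_t$ in the sphere is connected. The domain Markov property and (2.1) give
$$q(s,t)=\frac{Z_{D_{s,t}}(\eta(s),\hat y)}{Z_{D_s}(\eta(s),\hat y)},$$
where the ratio is computed after mapping $D_s$ conformally onto $\mathbb D$. By Lemma 4, $q(s,t)\le1$ and $q(s,t)$ is nonincreasing in $t$.

*Step 2: finitely many updates.* Fix $0=t_0<t_1<\dots<t_M$. Put
$$\mathcal B_j=\bigcup_{i\le j}\{\ell:t_i<\tau(\ell)<\infty,\ \ell\cap K_{t_i}\neq\emptyset\},\qquad V_j=\mathbf 1\{\eta\cap K_{t_j}=\emptyset\}\,e^{\lambda m_{\mathbb D}(\mathcal B_j)}.$$
Then $\mathbb EV_0=q(0,0)\le1$.

Let $s=t_{j+1}$. The sets $\mathcal B_j$ and $\mathcal B_{j+1}$ contain the same loops with $\tau\le s$. Call the mass of these loops $R$; it is $\mathcal F_s$-measurable. The loops of $\mathcal B_j$ with $\tau>s$ are exactly the loops in $D_s$ that meet both $\eta[s,\infty)$ and $K_{t_j}$. The same statement holds with $j+1$ in place of $j$. Therefore
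$$\mathbb E[V_{j+1}\mid\mathcal F_s]=e^{\lambda R}q(s,t_{j+1})\le e^{\lambda R}q(s,t_j)=\mathbb E[V_j\mid\mathcal F_s].$$
By induction $\mathbb EV_M\le1$, and so $\mathbb E[\mathbf 1_Ge^{\lambda m_{\mathbb D}(\mathcal B_M)}]\le1$.

*Step 3: the limit.* Take $t_j=j2^{-n}$ and $M=n2^n$. As $n\to\infty$, the sets $\mathcal B_M$ increase to
$$\mathcal B^-=\{\ell:\tau(\ell)<\infty,\ \ell\cap K_t\neq\emptyset\text{ for some }t<\tau(\ell)\}.$$
Monotone convergence proves the lemma with $\mathcal B^-$ in place of $\mathcal B$.

A loop $\ell\in\mathcal B\setminus\mathcal B^-$ passes through $\beta_i(\tau(\ell))$ for some $i$. On $G$ we have $\beta_i(t)\ne\eta(t)$ for all $t$. Applying (F3) to each fixed realization of $\eta$ in $G$ shows that these loops have mass zero. $\square$

## 4. The mass of one homotopy class

### 4.1 The covering disc

We define a simply connected bordered surface $X$, a locally conformal map $p:X\to\Sigma$, and a point $\hat y$ over $y$.

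* In the chordal case, $p$ is the universal covering and $\hat y$ is any point over $y$.
* In the radial case, take the covering of $\Sigma\setminus\{y\}$ associated with the infinite cyclic subgroup generated by a small circle around $y$. A small punctured disc around $y$ lifts homeomorphically to this covering. Fill the puncture of the lift with a point $\hat y$, and set $p(\hat y)=y$. This kills the fundamental group. Note that $p^{-1}(y)=\{\hat y\}$.

In both cases $X$ has nonempty border. By uniformization and reflection, we identify its interior with $\mathbb D$ and its border with an open subset of $\partial\mathbb D$. In the radial case we take $\hat y=0$.

Every arc $\gamma$ has a unique lift ending at $\hat y$. The starting point of this lift is the *class* $[\gamma]\in p^{-1}(x)$. It is unchanged by homotopies that fix the endpoints, provided that in the radial case the paths visit $y$ only at the end. Let $\mathcal S\subset p^{-1}(x)$ be the set of classes of arcs; recall that arcs are simple. For $\alpha\in p^{-1}(x)$ put
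$$w(\alpha)=|p'(\alpha)|^{-b}\,|p'(\hat y)|^{-b_y}\,Z_{\mathbb D}(\alpha,\hat y).$$

Give $X$ the pulled-back metric. Brownian motion on $\Sigma$ almost surely avoids $y$, and it lifts to Brownian motion on $X$. So for $\hat z$ over $z$, the measure $W^t_{\hat z,\hat z}$ is obtained from $W^t_{z,z}$ by lifting each loop from $\hat z$ and keeping the lifts that close up. Integrating over $\hat z$ and $t$ gives, for $f\ge0$,
$$\int f\,dm_{\mathbb D}=\int\sum_{\hat\ell\text{ a closed lift of }\ell}f(\hat\ell)\;m_\Sigma(d\ell). \tag{4.1}$$
Loops in (4.1) are rooted and parametrized. By (F1), the choice of metric does not affect the mass of an event that depends only on the trace of the loop.

### 4.2 The bound

A *barrier* is a finite, possibly empty, union of subsets of $\Sigma\setminus\{x,y\}$, each of which meets $\partial\Sigma$ and is homeomorphic to a closed interval or a closed disc. For a barrier $F$ put
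$$\mu^F_\Sigma(d\gamma)=\mathbf 1\{\gamma\cap F=\emptyset\}\,e^{\lambda m_\Sigma(\gamma,F)}\,\mu_\Sigma(d\gamma).$$

**Proposition 6.** For every barrier $F$ and every $\alpha\in\mathcal S$,
$$\mu_\Sigma^F\{[\gamma]=\alpha\}\le w(\alpha).$$

*Proof.* Let $\mathbb P$ be the law of SLE$_\kappa$ in $\mathbb D$ from $\alpha$ to $\hat y$. Write $\eta$ for this curve and $\gamma=p\circ\eta$.

*The obstacles.* For $\alpha'\in p^{-1}(x)$, let $\eta^{\alpha'}:[0,\infty)\to X$ be the lift of $\gamma|_{[0,\infty)}$ starting at $\alpha'$. It is adapted and avoids $\hat y$. Each piece of $F$ lifts homeomorphically, so $p^{-1}(F)$ is a countable union of continua that meet $\partial\mathbb D$ and avoid $\hat y$. Thus Lemma 5 applies to
$$K_t=p^{-1}(F)\cup\bigcup_{\alpha'\ne\alpha}\eta^{\alpha'}[0,t].$$
Let $G$ and $\mathcal B$ be as in that lemma.

If $\gamma$ is simple and avoids $F$, then $G$ occurs. Indeed, $\eta(s)=\eta^{\alpha'}(t)$ forces $\gamma(s)=\gamma(t)$ and hence $s=t$. Uniqueness of lifts then gives $\alpha'=\alpha$.

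*The density.* Let $U\subset\Sigma\setminus F$ be a tube containing an arc of class $\alpha$. The inclusion of $U$ lifts to $X$, sending $y$ to $\hat y$ and $x$ to $\alpha$. In the radial case this holds because $\pi_1(U\setminus\{y\})$ is generated by a small circle around $y$. The image $\hat U$ is a component of $p^{-1}(U)$, and $p:\hat U\to U$ is a conformal isomorphism.

Apply (1.1) to $U\subset\Sigma$ and (2.1) to $\hat U\cap\mathbb D\subset\mathbb D$. This shows that the restriction of $\mu_\Sigma^F$ to $\{\gamma\subset U\}$ is the image under $p$ of
$$w(\alpha)\,\mathbf 1\{\eta\subset\hat U\}\exp\Big(\lambda\big[m_{\mathbb D}(\hat{\mathcal L})-m_\Sigma(\mathcal L)\big]\Big)\,\mathbb P(d\eta). \tag{4.2}$$
Here $\hat{\mathcal L}$ consists of the loops in $\mathbb D$ that meet $\eta$ and leave $\hat U$. The set $\mathcal L$ consists of the loops in $\Sigma$ that meet $\gamma$, leave $U$ and avoid $F$. Both have finite mass.

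*Comparison of the two masses.* Discard the null set of loops through $\hat y$. We claim that $p$ maps $\hat{\mathcal L}\setminus\mathcal B$ injectively into $\mathcal L$.

Let $\hat\ell\in\hat{\mathcal L}\setminus\mathcal B$. Its projection meets $\gamma$. The projection avoids $F$ because $\hat\ell\notin\mathcal B$. It leaves $U$, since otherwise $\hat\ell$ would stay in the component $\hat U$ of $p^{-1}(U)$. So the projection lies in $\mathcal L$.

Now suppose that distinct loops $\hat\ell_1,\hat\ell_2\in\hat{\mathcal L}$ have the same projection, with $t:=\tau(\hat\ell_1)\le\tau(\hat\ell_2)$. Choose $u$ with $\hat\ell_1(u)=\eta(t)$. By uniqueness of lifts, $\hat\ell_2(u)$ is a different point over $\gamma(t)$. It therefore equals $\eta^{\alpha'}(t)$ for some $\alpha'\neq\alpha$. So $\hat\ell_2$ meets $K_t\subset K_{\tau(\hat\ell_2)}$, which means $\hat\ell_2\in\mathcal B$. This proves the claim.

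By the claim and (4.1), $m_{\mathbb D}(\hat{\mathcal L}\setminus\mathcal B)\le m_\Sigma(\mathcal L)$. Since $\lambda\ge0$, the exponential in (4.2) is at most $e^{\lambda m_{\mathbb D}(\mathcal B)}$. This bound does not depend on $U$.

*Conclusion.* Every arc that avoids $F$ lies in a tube that avoids $F$. The sets $\{\gamma\subset U\}$ are open in the separable metric space of arcs, so countably many tubes suffice. Hence, by Lemma 5,
$$\mu^F_\Sigma\{[\gamma]=\alpha\}\le w(\alpha)\,\mathbb E\big[\mathbf 1_Ge^{\lambda m_{\mathbb D}(\mathcal B)}\big]\le w(\alpha).\qquad\square$$

## 5. Summing over classes

Choose disjoint smooth crosscuts $\sigma_1,\dots,\sigma_k$ of $\Sigma$ that cut it into a disc. Thicken them to disjoint closed rectangles $R_1,\dots,R_k$, each meeting $\partial\Sigma$ in two opposite sides. Let $\delta>0$ be a lower bound for the extremal distance within each $R_i$ between its other two sides.

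We require the rectangles to avoid the balls of some radius $r>0$ around $x$ and $y$. This can be arranged with $r$ and $\delta$ independent of $x,y$. Take three disjoint parallel copies of one system of rectangles. For small $r$, each ball of radius $r$ meets at most one copy, so some copy avoids both balls.

Each lift of a cut $\sigma_i$ is a crosscut of $\mathbb D$. Let $n(\alpha)$ be the number of lifted cuts that separate $\alpha$ from $\hat y$. Constants in this section do not depend on $x$, $y$ or $\alpha$.

**Lemma 7.** We have $w(\alpha)\le C\,g(x,y)\,e^{-\pi b\delta\,n(\alpha)}$.

*Proof.* Write $n=n(\alpha)$ and $\rho=\min\{r,d(x,y)/3\}$. Since $\Sigma$ is compact, $\rho$ is comparable to $d(x,y)$.

By compactness of $\partial\Sigma$, the ball of radius $\rho$ around $x$ contains a conformal half-disc $N_x$ centred at $x$, whose parametrization by the unit half-disc has derivative at least a constant times $\rho$ at the centre. Let $\hat N_x$ be its lift at $\alpha$. In the chordal case, define $\hat N_y$ at $\hat y$ in the same way. These sets are disjoint from each other and from all lifted rectangles, and $\hat y\notin\hat N_x$.

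*Chordal case.* Use the upper half-plane as the model of $X$, with $\alpha=0$ and $\hat y=\infty$. With $p_*(\zeta)=p(-1/\zeta)$, we have $w(\alpha)=(|p'(0)||p_*'(0)|)^{-b}$. By reflection and Koebe's quarter theorem, there is a constant $c_0>0$ such that $\hat N_x$ and $\hat N_y$ contain the parts of the half-plane with $|\zeta|<s_0$ and $|\zeta|>s_1$, respectively, where
$$s_0=\frac{c_0\rho}{|p'(0)|},\qquad s_1=\frac{|p_*'(0)|}{c_0\rho}.$$
In particular $s_0\le s_1$. Every curve that crosses the half-annulus $s_0<|\zeta|<s_1$ crosses $n$ disjoint lifted rectangles. The series law gives $\pi^{-1}\log(s_1/s_0)\ge n\delta$. Thus
$$w(\alpha)\le(c_0\rho)^{-2b}e^{-\pi b\delta n}.$$

*Radial case.* Since $0\notin\hat N_x$, reflection and Koebe's theorem show that $\hat N_x$ contains an arc $I\subset\partial\mathbb D$ of length at least $c_0\rho/|p'(\alpha)|$.

The $n$ rectangles that separate $\alpha$ from $0$ are disjoint, hence linearly ordered. So some arc $\sigma$ joins $0$ to $\partial\mathbb D$ without meeting any of them. Every curve from $\sigma$ to $I$ crosses all $n$ rectangles. The series law and (F4) give
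$$|p'(\alpha)|^{-1}\le C\rho^{-1}e^{-\pi\delta n}.$$
Also, $p$ has an inverse branch sending $y$ to $0$, defined on a coordinate disc of radius comparable to $d(y,\partial\Sigma)$. Schwarz's lemma gives $|p'(0)|^{-1}\le C/d(y,\partial\Sigma)$. These two estimates give the result. $\square$

The next lemma adapts the counting argument of [BS]. In the radial case it is essential that classes are taken in the punctured surface.

**Lemma 8.** For every $n\ge0$,
$$\#\{\alpha\in\mathcal S:n(\alpha)=n\}\le(2n+3)^{(2k+4)^2}.$$

*Proof.* In the radial case, add a cut $\sigma_0$ from $\partial\Sigma\setminus\{x\}$ to $y$, disjoint from the other cuts. Cutting along all cuts gives a polygon $P$, in which each $\sigma_i$ yields two sides $\sigma_i^\pm$. The points $x,y$ lie on $\partial P$. In the radial case, $y$ is the corner between $\sigma_0^+$ and $\sigma_0^-$.

All arcs in one tube have the same class. So each $\alpha\in\mathcal S$ is represented by a smooth arc transverse to the cuts. Choose such an arc $\gamma$ with the fewest crossings, not counting the endpoint $y$. In $P$, it becomes a family of disjoint chords.

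*(i) No chord has both ends on the same side.* Otherwise we could push an innermost such chord across that side and remove two crossings.

*(ii) In the radial case, no two consecutive crossings lie on $\sigma_0$.* Suppose first that the last chord, which ends at $y$, starts on $\sigma_0^+$ or $\sigma_0^-$. Together with part of that side, it bounds a disc. By (i), this disc contains no other chord. Pushing the last chord across $\sigma_0$, with $y$ fixed, removes a crossing. This contradicts minimality.

A chord from $\sigma_0^+$ to $\sigma_0^-$ would cut off the corner $y$ and force the last chord to start on $\sigma_0^\pm$. So there is no such chord. Together with (i), this proves (ii).

*(iii) The arc $\gamma$ crosses $\sigma_1\cup\dots\cup\sigma_k$ exactly $n(\alpha)$ times.* The lifted cuts divide $X$ into copies of $P$. Root the dual graph at the copy containing $\hat y$. In the chordal case this graph is a tree. In the radial case it is the covering of a bouquet of circles associated with the circle dual to $\sigma_0$. It is therefore a tree with one loop attached at the root.

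The lift of $\gamma$ defines a walk that ends at the root. By (i), the walk never immediately reverses an edge. If it ever stepped away from the root in the tree, it could not return. So it uses no tree edge twice. Thus each lift of $\sigma_1,\dots,\sigma_k$ is crossed at most once, and it is crossed exactly when it separates $\alpha$ from $\hat y$.

*Counting.* Suppose $n(\alpha)=n$. By (ii) and (iii), there are at most $2n+2$ chords. Regard $x$ and $y$ as two more sides, so that there are at most $2k+4$ sides. For each pair of sides, record the number of chords joining them.

The chords are disjoint and none returns to its own side. These numbers therefore determine the order of the endpoints on each side and the way they are paired. The gluing of $\sigma_i^+$ to $\sigma_i^-$ matches endpoints in order. So the numbers determine the sequence of signed crossings of $\gamma$, and hence $\alpha$. There are at most $(2k+4)^2$ numbers, each taking at most $2n+3$ values. $\square$

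**Proof of Theorem 1.** By Proposition 6 and Lemmas 7 and 8, every barrier $F$ satisfies
$$\|\mu^F_\Sigma(x,y)\|\le\sum_{\alpha\in\mathcal S}w(\alpha)\le C\,g(x,y)\sum_{n\ge0}(2n+3)^{(2k+4)^2}e^{-\pi b\delta n}\le C_\Sigma\,g(x,y). \tag{5.1}$$
Here $\|\cdot\|$ denotes total mass, and $C_\Sigma$ does not depend on $x$, $y$ or $F$.

Taking $F=\emptyset$ gives the upper bound in (a). Positivity follows from (1.1) and (F1).

For (b), fix $\gamma_1,\dots,\gamma_{N-1}$ and let $F$ be their union. If $F$ contains $x_N$ or $y_N$, the indicator in (1.2) vanishes. Otherwise $F$ is a barrier for $(x_N,y_N)$. By (5.1), integrating over $\gamma_N$ then contributes a factor of at most $C_\Sigma\,g(x_N,y_N)$. Induction on $N$ finishes the proof. $\square$

**Remark.** Summing (5.1) over $n\ge t$ only shows more. Under the normalized SLE measure, the topological complexity $n([\gamma])$ has an exponential tail.

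## 6. Two interior endpoints

For disjoint nonpolar compact sets $A,K\subset\widehat{\mathbb C}$, Field and Lawler [FL] prove that
$$\Lambda^*(A,K)=\lim_{\varepsilon\downarrow0}\big[m_{\{|z|>\varepsilon\}}(A,K)-\log\log(1/\varepsilon)\big]$$
exists, is finite, and is Möbius invariant. It follows from the definition that $\Lambda^*$ increases with $A$, and that
$$\Lambda^*(A\cup A',K)=\Lambda^*(A,K)+m_{\widehat{\mathbb C}\setminus A}(A',K). \tag{6.1}$$

**Proof of Theorem 2.** First consider two distinct points. Apply a Möbius map so that $x=\infty$, $y=0$ and $K:=\widehat{\mathbb C}\setminus D\subset B(0,1/2)$. The components $K_1,\dots,K_q$ of $K$ are closed Jordan domains.

Let $\xi$ be the part of the curve up to its first visit to the unit circle. Given $\xi$, the rest is radial SLE in $\Omega=\mathbb C\setminus\xi$. Let $\varphi:\Omega\to\mathbb D$ be the conformal map that sends $0$ to $0$ and the tip of $\xi$ to $1$. By (6.1), the mass of (1.3) is
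$$\int e^{\lambda\Lambda^*(\xi,K)}J(\xi)\,d\nu,\qquad J(\xi)=\int\mathbf 1\{\gamma\cap\varphi(K)=\emptyset\}\,e^{\lambda m_{\mathbb D}(\gamma,\varphi(K))}\,\mu_{\mathbb D}(1,0)(d\gamma).$$
We have $\Lambda^*(\xi,K)\le\Lambda^*(\widehat{\mathbb C}\setminus\mathbb D,K)<\infty$. So it suffices to bound $J$ uniformly in $\xi$.

Since $\operatorname{dist}(0,\partial\Omega)=1$, Koebe's theorem gives $|\varphi'(0)|\ge1/4$. The distortion theorem then bounds $|\varphi'|$ below on $B(0,1/2)$. By Koebe's theorem again, each $\varphi(K_j)$ contains a disc of some radius $\varepsilon>0$ independent of $\xi$.

In the interior of each $\varphi(K_j)$, choose a closed disc $Q_j$ of radius $\varepsilon/4$ centred at a point of $(\varepsilon/4)\mathbb Z^2$. Put
$$Q=\bigcup_jQ_j,\qquad\Sigma'=\overline{\mathbb D}\setminus\operatorname{int}Q,\qquad F=\varphi(K)\setminus\operatorname{int}Q,$$
and give $\Sigma'$ the Euclidean metric. Only finitely many surfaces $\Sigma'$ can occur.

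Each component of $F$ is a closed annulus with one boundary circle on $\partial\Sigma'$. It is therefore a union of two closed topological discs that meet $\partial\Sigma'$. So $F$ is a barrier. We have
$$m_{\mathbb D}(\gamma,\varphi(K))=m_{\mathbb D}(\gamma,Q)+m_{\Sigma'}(\gamma,F),$$
and (2.1) gives $J(\xi)=\|\mu^F_{\Sigma'}(1,0)\|$. By (5.1), this is bounded uniformly in $\xi$.

Now consider loops. Send the root to $\infty$. Scale so that $K\subset B(0,1/2)$ and $\{|z|\ge1\}$ lies in the given neighbourhood of the root. By [Z3, Theorem 1.1], the loops that reach the unit circle have finite $\nu$-mass. By the same theorem, given $\xi$, the rest of the loop is chordal SLE in $\Omega$ from the tip to the root.

Let $v\in\partial\mathbb D$ be the image of the root under $\varphi$. The argument above applies with $\mu_{\mathbb D}(1,0)$ replaced by the probability measure $|1-v|^{2b}\mu_{\mathbb D}(1,v)$. It gives
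$$J(\xi)=|1-v|^{2b}\,\|\mu^F_{\Sigma'}(1,v)\|\le C_{\Sigma'},$$
by (5.1) and the inequality $d(1,v)\ge|1-v|$. This is again uniform in $\xi$. $\square$

## 7. An infinitely connected counterexample

Here $\lambda>0$. Let $\gamma$ be SLE$_\kappa$ in $\mathbb D$ from $-1$ to $1$. By (2.1),
$$Z_{\mathbb D\setminus K}(-1,1)=2^{-2b}\,Y(K),\qquad Y(K)=\mathbb E\big[\mathbf 1\{\gamma\cap K=\emptyset\}\,e^{\lambda m_{\mathbb D}(\gamma,K)}\big].$$
We use holes that SLE rarely hits but Brownian loops almost always hit.

**Lemma 9.** Let $K\subset\mathbb D$ be a finite union of disjoint closed discs. Let $B$ be an open disc with $\overline B\subset\mathbb D\setminus K$. Let $H_N$ be the union of the closed discs of radius $N^{-5}$ that are centred on $N^{-1}\mathbb Z^2$ and contained in $B$. Then $Y(K\cup H_N)\to\infty$ as $N\to\infty$.

*Proof.* Since $1-\kappa/8\ge1/2$, (F5) gives
$$\mathbb P(\gamma\cap H_N\ne\emptyset)=O(N^2N^{-5/2})\to0. \tag{7.1}$$

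Start Brownian motion at $z\in B$, and take $\rho$ with $B(z,2\rho)\subset B$. From any point of $B(z,\rho)$, the nearest lattice point is within distance $1/N$. The motion hits the disc around that lattice point before leaving the concentric disc of radius $2/N$ with probability at least $\log2/\log(2N^4)$. Each such trial moves it by at most $3/N$, so there are at least $\lfloor\rho N/3\rfloor$ trials before it leaves $B(z,\rho)$.

By the strong Markov property, the motion hits $H_N$ before leaving $B(z,\rho)$ with probability tending to $1$. Since $\rho$ can be arbitrarily small, it hits $H_N$ before any fixed positive time with probability tending to $1$. The first half of a Brownian bridge is absolutely continuous with respect to Brownian motion. Hence, for all $z\in B$ and $t>0$,
$$W^t_{z,z}\{\ell\cap H_N=\emptyset\}\to0 .$$
By Fatou's lemma, for each fixed $\gamma$,
$$\liminf_{N\to\infty}m_{\mathbb D}(\gamma,H_N)\ge m_{\mathbb D}\{\ell\subset B:\ell\cap\gamma\ne\emptyset\}. \tag{7.2}$$

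The right side is infinite if $\gamma$ meets $B$. To see this, take the small dyadic annuli around a point of $\gamma\cap B$. The loops that stay in one such annulus and wind around its centre all meet $\gamma$. By scaling, they have the same positive mass for each annulus.

Let $E=\{\gamma\cap K=\emptyset,\ \gamma\cap B\ne\emptyset\}$. There is a tube avoiding $K$ in which every arc passes through $B$, so (2.1) gives $\mathbb P(E)>0$. By (7.1) and (7.2), for every $T>0$,
$$\liminf_{N\to\infty}Y(K\cup H_N)\ge e^{\lambda T}\,\mathbb P(E).$$
Let $T\to\infty$. $\square$

**Proof of Theorem 3.** Start with $K^{(0)}=\emptyset$ and $\rho_0=1/2$. Given $K^{(n-1)}$ and $\rho_{n-1}$, use Lemma 9 to add finitely many disjoint discs inside $\mathbb D\cap B(i,\rho_{n-1})$, so that the resulting set $K^{(n)}$ satisfies $Y(K^{(n)})>n$.

Almost surely, $\gamma$ stays at positive distance from $i$. By monotone convergence, there is $\rho_n<\rho_{n-1}/2$ such that
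$$\mathbb E\big[\mathbf 1\{\gamma\cap(K^{(n)}\cup B(i,\rho_n))=\emptyset\}\,e^{\lambda m_{\mathbb D}(\gamma,K^{(n)})}\big]>n.$$

Let $K=\bigcup_nK^{(n)}$. Its discs accumulate only at $i$, and $K^{(n)}\subset K\subset K^{(n)}\cup B(i,\rho_n)$ for every $n$. Since $\lambda>0$, the last display gives $Y(K)>n$ for every $n$. Thus $Y(K)=\infty$. $\square$
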